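# Obstructions to nonabelian Hodge theory on Frobenius split varieties

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

**1. Introduction**
Three questions; the answers; plan of the paper.

**2. Nilpotent connections**
Earlier work; notation; equivalences of categories and the Azumaya algebra.

**3. The obstructions in degree $p$**
Sections of the de Rham complex; divided powers; extension to level $p$; compatibility with products.

**4. Hypersurfaces**
The polynomial $\delta(f)$; the class of a section; criteria in terms of the Jacobian ideal.

**5. Two calculations with Jacobian ideals**
Dwork pencils sharing a variable; coverings of the Hesse pencil.

**6. The main results**
Fano hypersurfaces; rational threefolds.

## 1. Introduction

Let $X$ be a smooth variety over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be its Frobenius. When $X$ lifts to $W_2(k)$, two theorems take the place of Hodge theory. Deligne and Illusie [4] decompose the de Rham complex
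$$\mathrm{dR}_X:=F_*\Omega_X^\bullet$$
in degrees $<p$, compatibly with products in that range. Ogus and Vologodsky [9] give the nonabelian counterpart, an equivalence
$$\mathrm{MIC}_{p-1}(X)\cong \mathrm{HIG}_{p-1}(X)$$
between integrable connections and Higgs sheaves which are nilpotent of level at most $p-1$.

Both statements stop at $p$, and for liftable varieties neither holds without a bound. However, Petrov [10](ii) proved that if $X$ is *Frobenius split*, meaning that $\mathcal O_X\to F_*\mathcal O_X$ has an $\mathcal O_X$-linear retraction, then
$$\mathrm{dR}_X\cong\bigoplus_i\Omega^i_X[-i]$$
in all degrees. This is an isomorphism of complexes in the derived category $D(X)$. It leaves open the following questions.

(A) For a Frobenius split variety, can the decomposition be chosen compatible with products?

(B) For a Frobenius split variety, does the Ogus–Vologodsky correspondence extend to all nilpotent objects, or at least to level $p$?

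(C) What is the obstruction to extending the correspondence to level $p$?

We show that the answer to (A) and (B) is no, in every characteristic. For $p\ne3$ and general $t\in k$, a counterexample to both is the cubic hypersurface
$$x^3+\sum_{j=1}^{\lfloor 3p/2\rfloor}\bigl(y_j^3+y_j'^3-3t\,x\,y_jy_j'\bigr)=0 .$$
For $p=3$ there is a similar quartic. These are smooth Frobenius split Fano varieties. Their de Rham complex is not isomorphic to $\bigoplus\Omega^i[-i]$ as an algebra in $D(X)$, even when no higher coherence is required. Their categories of nilpotent connections and nilpotent Higgs sheaves are inequivalent even as abstract categories (Theorem 6.1.1).

The failure of (B) also occurs in small dimension. For every $p\ge11$ it happens on the blow-up of $\mathbf P^3$ along a suitable smooth plane curve (Theorem 6.2.1).

These examples rest on an answer to (C). A lifting of $X$ determines a class $h\in H^1(X,F^*T_X)$, the obstruction to lifting Frobenius. If the correspondence extends to level $p$, then for some lifting $h$ comes from $H^1(X,\Gamma^pT_X)$, where $\Gamma^p$ is the divided power. The converse holds when $H^2(X,F^*T_X)=0$ (Theorem 3.3.2).

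For a smooth hypersurface $f=0$ of dimension at least four in projective space, this becomes an explicit necessary and sufficient condition:
$$\delta(f)\in (f)+J^{p-1}+\{p\text{-th powers}\}.$$
Here $J$ is the Jacobian ideal and $\delta$ is the usual $p$-derivation (Theorem 4.3.1).

The paper is arranged as follows. In §2 we recall what is known and translate (B) into a question about an Azumaya algebra. In §3 we construct the two obstructions, and in §4 we evaluate them for hypersurfaces. The nonvanishing statements are proved in §5, which is elementary and uses only Definition 4.1.1. The results are assembled in §6.

## 2. Nilpotent connections

### 2.1 Earlier work

If $X$ lifts to $W_2(k)$ together with its Frobenius, the conclusions of (A) and (B) both hold ([4]; [9], Theorem 2.11). Petrov showed that this very restrictive hypothesis is equivalent to formality of $\mathrm{dR}_X$ as an $E_\infty$-algebra [10](i). That does not decide (A), since a decomposition can respect products without respecting the $E_\infty$-structure. For example, the Deligne–Illusie decomposition respects all products whenever $2\dim X<p$.

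The conclusion of (B) also holds in cases where Frobenius does not lift, such as curves, abelian varieties ([9], §4), and flag varieties in large characteristic [2]. Ogus and Vologodsky give a liftable surface on which their Azumaya algebra does not split along the formal completion of the zero section ([9], §4). Petrov constructs liftable varieties whose de Rham complex does not decompose [10](i); these cannot be Frobenius split.

On the additive side, Ishizuka and Yoshikawa [6] recently characterized decomposability by the splitting of $\mathcal O_X\to\mathrm{dR}_X$. They deduced it for complete intersections in toric varieties.

I know of no earlier Frobenius split counterexample to (A) or (B). These are the questions naturally left by the additive theorems; I have not seen them stated as conjectures.

Several ingredients below are borrowed. The cocycles of 3.1.1 are those of [4]. Splitting the Azumaya algebra over a divided power algebra is the method of [9], and we use it in the exponential form of Lan, Sheng and Zuo [8]. The idea that the first obstruction in degree $p$ is controlled by $h$ and by the comparison of symmetric with divided powers appears in [10](i), where it is used for the additive problem and the Sen operator.

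### 2.2 Notation

**2.2.1** Throughout, $X$ is a smooth connected separated $k$-scheme of finite type, of dimension $n$, with tangent bundle $T$. The letter $F$ denotes the absolute Frobenius.

For a vector bundle $E$, the bundle $F^*E$ has a canonical connection $\mathrm d$. The map $e\mapsto F^*e:=1\otimes e$ identifies $E$ with its sheaf of horizontal sections. On an affine open set, the Cartier operator $C$ identifies closed one-forms with values in $F^*E$, modulo exact ones, with sections of $\Omega^1\otimes E$. It satisfies $C(a^{p-1}\mathrm da\otimes F^*e)=\mathrm da\otimes e$, and
$$F^*\langle C\omega,v\rangle=\omega(v^{[p]})-v^{p-1}(\omega(v))\tag{1}$$
for every vector field $v$. See [7](i), §§5, 7 and [7](ii), §7.

**2.2.2** Put $\mathcal S=\operatorname{Sym}T$, with augmentation ideal $\mathfrak m$. A *Higgs sheaf* is a quasicoherent $\mathcal S$-module. If $M$ is a quasicoherent sheaf with integrable connection, the $p$-curvature
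$$\psi(v)=\nabla_v^p-\nabla_{v^{[p]}}$$
makes $F_*M$ an $\mathcal S$-module.

In either case we say that the object has *level $\le m$* if it is killed by $\mathfrak m^{m+1}$. This defines the categories $\mathrm{HIG}_m(X)$ and $\mathrm{MIC}_m(X)$. The objects which are unions of subobjects of finite level form the categories $\mathrm{HIG}_\infty(X)$ and $\mathrm{MIC}_\infty(X)$.

### 2.3 Equivalences of categories

**2.3.1** Let $\mathcal D_X$ be the ring of crystalline differential operators. By [2], Theorem 2.2.3, the $p$-curvature makes $\mathcal A:=F_*\mathcal D_X$ an Azumaya algebra of rank $p^{2n}$ over $\mathcal S$. Put
$$Z_m=\operatorname{Spec}_X(\mathcal S/\mathfrak m^{m+1}).$$
Then $\mathrm{HIG}_m(X)$ is the category of quasicoherent sheaves on $Z_m$, and $\mathrm{MIC}_m(X)$ is the category of quasicoherent $\mathcal A|_{Z_m}$-modules.

We use Antieau's reconstruction theorem [1]. It says that if two Azumaya algebras on quasicompact quasiseparated schemes have equivalent categories of quasicoherent modules, then some isomorphism of the schemes identifies their Brauer classes.

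**Lemma 2.3.2** *The categories $\mathrm{MIC}_m(X)$ and $\mathrm{HIG}_m(X)$ are equivalent if and only if $\mathcal A$ splits on $Z_m$. If $X$ is projective and $\mathrm{MIC}_\infty(X)$ is equivalent to $\mathrm{HIG}_\infty(X)$, then $\mathcal A$ splits on every $Z_m$.*

*Proof:* The first statement follows from Morita equivalence and the reconstruction theorem. For the second, it suffices to describe the level in categorical terms.

Call an object $M$ *residually simple* if no nonzero subobject is killed by all maps from $M$ to simple objects. Simple objects are killed by $\mathfrak m$. Hence a residually simple object has $\mathfrak mM=0$.

On both sides, the objects of level zero form the category of quasicoherent sheaves on $X$; for connections this is Cartier descent. Line bundles generate that category, and they are residually simple because they map to their fibres at closed points. So the objects of level zero are exactly the quotients of direct sums of residually simple objects.

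Finally, an object has level $\le m$ exactly when it has a filtration with $m+1$ successive quotients of level zero. ///

## 3. The obstructions in degree $p$

### 3.1 Sections of the de Rham complex

**3.1.1** A *section* is a morphism $s:\Omega^1[-1]\to\mathrm{dR}_X$ in $D(X)$ which induces $C^{-1}$ on $\mathcal H^1$. It can be viewed as a class in $\mathbf H^1(X,\Omega^\bullet\otimes F^*T)$. On an affine covering, it is represented by a cocycle $h_{\alpha\beta}$ in $F^*T$ and closed forms $\zeta_\alpha$ with values in $F^*T$, such that
$$\mathrm dh_{\alpha\beta}=\zeta_\beta-\zeta_\alpha,\qquad C\zeta_\alpha=\theta .$$
Here $\theta\in H^0(\Omega^1\otimes T)$ is the identity. Put
$$h(s):=[h_{\alpha\beta}]\in H^1(X,F^*T).$$
This is the composite of $s$ with the projection $\epsilon:\mathrm{dR}_X\to F_*\mathcal O_X$.

The sections, if there are any, form a torsor under $H^1(X,T)$, and
$$h(s+\xi)=h(s)+F^*\xi .\tag{2}$$
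By [4], sections correspond to liftings of $X$ to $W_2(k)$, and $h(s)$ is up to sign the obstruction to lifting Frobenius. The proofs do not use this interpretation.

### 3.2 Divided powers

**3.2.1** For a vector bundle $E$ there is an exact sequence
$$0\to F^*E\to\operatorname{Sym}^pE\to\Gamma^pE\xrightarrow{\ \rho\ }F^*E\to0 .\tag{3}$$
The first map is $F^*e\mapsto e^p$. The second comes from the algebra map $\operatorname{Sym}E\to\bigoplus\Gamma^iE$. The third is $\gamma_p(e)\mapsto F^*e$.

In a basis $e_i$, the map $\rho$ kills all divided monomials except the $\gamma_p(e_i)$. In particular it kills every product of two elements of positive degree.

**3.2.2** Let $\Gamma$ be the divided power algebra of $T$ modulo degrees $>p$. Let $\overline{\mathcal S}\subset\Gamma$ be the image of $\mathcal S$, let $\overline{\mathfrak m}$ be its augmentation ideal, and put $\overline Z=\operatorname{Spec}_X\overline{\mathcal S}$.

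The algebra $\overline{\mathcal S}$ agrees with $\Gamma$ in degrees $<p$, and equals $\ker\rho$ in degree $p$. We have $Z_{p-1}\subset\overline Z\subset Z_p$, and the ideal of $\overline Z$ in $Z_p$ is the square-zero ideal $F^*T$. Every section of $F^*\overline{\mathfrak m}$ has $p$-th power zero.

For a section $h$ of $F^*T$, put $\exp(h)=\sum_{i\le p}\gamma_i(h)\in F^*\Gamma$. Then
$$\exp(h+h')=\exp(h)\exp(h'),\qquad \mathrm d\log\exp(h)=\mathrm dh .$$
Writing $h=\sum h_iF^*e_i$, we also find
$$(F^*\rho)(\gamma_p(h))=\sum h_i^p\,F^*F^*e_i=F^*h .\tag{4}$$

### 3.3 Extension to level $p$

**Lemma 3.3.1** *The algebra $\mathcal A$ splits on $\overline Z$ if and only if, on some affine covering, there are a cocycle $g_{\alpha\beta}$ in $1+F^*\overline{\mathfrak m}$ and closed one-forms $\omega_\alpha$ with values in $F^*\overline{\mathfrak m}$, such that*
$$\mathrm d\log g_{\alpha\beta}=\omega_\beta-\omega_\alpha,\qquad C\omega_\alpha=\theta .$$

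*Proof:* An $\mathcal A|_{\overline Z}$-module is an $F^*\overline{\mathcal S}$-module with an integrable connection compatible with $\mathrm d$, for which $\psi(v)$ is multiplication by $F^*v$. It splits $\mathcal A|_{\overline Z}$ exactly when it is locally free of rank $p^n$ over $\overline{\mathcal S}$. This holds if it is invertible over $F^*\overline{\mathcal S}$.

Let $M$ be a splitting module. By Cartier descent $M/\mathfrak mM=F^*M_0$, and the rank condition forces $M_0$ to be a line bundle. After twisting we may assume $M_0=\mathcal O_X$. A local lift $e_\alpha$ of $1$ gives a surjection $F^*\overline{\mathcal S}\to M$. This is an isomorphism, because both sides are locally free of rank $p^n$ over $\overline{\mathcal S}$.

We may therefore write
$$e_\beta=g_{\alpha\beta}^{-1}e_\alpha,\qquad \nabla e_\alpha=-\omega_\alpha e_\alpha,$$
with $g_{\alpha\beta}-1$ and $\omega_\alpha$ taking values in $F^*\overline{\mathfrak m}$. Such data define an integrable connection exactly when the $\omega_\alpha$ are closed and $\mathrm d\log g_{\alpha\beta}=\omega_\beta-\omega_\alpha$. By Jacobson's formula and (1), its $p$-curvature is
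$$\psi(v)=-\omega_\alpha(v)^p-v^{p-1}(\omega_\alpha(v))+\omega_\alpha(v^{[p]})=F^*\langle C\omega_\alpha,v\rangle .$$
This equals $F^*v$ for all $v$ exactly when $C\omega_\alpha=\theta$. Both implications follow. ///

**Theorem 3.3.2** *The algebra $\mathcal A$ splits on $\overline Z$ if and only if there is a section $s$ such that $h(s)$ lies in the image of*
$$\rho:H^1(X,\Gamma^pT)\to H^1(X,F^*T).$$
*This condition is necessary for splitting on $Z_p$. It is sufficient if $H^2(X,F^*T)=0$.*

*Proof:* Suppose given $(g_{\alpha\beta},\omega_\alpha)$ as in Lemma 3.3.1. The components of degree one, $(h_{\alpha\beta},\zeta_\alpha)$, represent a section $s$.

Since $C(\omega_\alpha-\zeta_\alpha)=0$, we can write $\omega_\alpha-\zeta_\alpha=\mathrm db_\alpha$, where $b_\alpha\in F^*\overline{\mathcal S}$ has only terms of degree $\ge2$. Put $E_\alpha=\sum_{i<p}b_\alpha^i/i!$. The form $b_\alpha^{p-1}\mathrm db_\alpha$ has degree at least $2p$, so it vanishes. Hence $\mathrm d\log E_\alpha=\mathrm db_\alpha$. Replacing $g_{\alpha\beta}$ by $g_{\alpha\beta}E_\alpha E_\beta^{-1}$, we may assume $\omega_\alpha=\zeta_\alpha$. This does not change $h_{\alpha\beta}$.

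Now
$$w_{\alpha\beta}:=\exp(h_{\alpha\beta})\,g_{\alpha\beta}^{-1}$$
is a horizontal cocycle in $F^*\Gamma$ with no term of degree one. It is thus a cocycle in $1+\Gamma^{\ge2}$. Since $(\Gamma^{\ge2})^p=0$, the truncated logarithm is a homomorphism $1+\Gamma^{\ge2}\to\Gamma^{\ge2}$. Let $z_{\alpha\beta}$ be the component of degree $p$ of $\log w_{\alpha\beta}$. It is an additive cocycle in $\Gamma^pT$.

The map $\rho$ kills products, and it kills the degree $p$ part of $\overline{\mathcal S}$. By (4),
$$F^*\rho(z_{\alpha\beta})=(F^*\rho)(\gamma_p(h_{\alpha\beta}))=F^*h_{\alpha\beta}.$$
So $\rho(z_{\alpha\beta})=h_{\alpha\beta}$, as required.

Conversely, suppose that $h(s)$ is in the image of $\rho$. After changing a lift by a coboundary, we have a cocycle $z_{\alpha\beta}$ in $\Gamma^pT$ with $\rho(z_{\alpha\beta})=h_{\alpha\beta}$. Then
$$g_{\alpha\beta}:=\exp(h_{\alpha\beta})(1-F^*z_{\alpha\beta})$$
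is a cocycle with $\mathrm d\log g_{\alpha\beta}=\zeta_\beta-\zeta_\alpha$. By (4) it takes values in $1+F^*\overline{\mathfrak m}$, so Lemma 3.3.1 applies.

For the last assertion, use the exact sequence
$$H^2(X,F^*T)\to H^2_{\rm et}(Z_p,\mathbf G_m)\to H^2_{\rm et}(\overline Z,\mathbf G_m)$$
of the square-zero thickening $\overline Z\subset Z_p$. ///

### 3.4 Compatibility with products

**Definition 3.4.1** A *multiplicative decomposition* is an isomorphism
$$\varphi:\bigoplus_i\Omega^i[-i]\to\mathrm{dR}_X$$
of algebra objects in the ordinary derived category $D(X)$. The source carries the wedge product.

**Proposition 3.4.2** *If $X$ has a multiplicative decomposition, then there is a section $s$ such that*
$$h(s)^p=0\quad\text{in } H^p(X,F^*\Lambda^pT).$$
*The power is formed using the cup product and the wedge product of polyvector fields.*

*Proof:* Through the Cartier isomorphism, $\varphi$ induces a graded algebra automorphism of $\bigoplus\Omega^i$. After composing with its inverse, we may assume that the degree one component of $\varphi$ is a section $s$.

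By multiplicativity, the $p$-fold product
$$(\Omega^1)^{\otimes p}[-p]\xrightarrow{s^{\otimes p}}\mathrm{dR}_X^{\otimes p}\to\mathrm{dR}_X$$
factors through $\Omega^p[-p]$. Compose with the algebra map $\epsilon$. We find that the cup power $h(s)^{\otimes p}\in H^p(F^*T^{\otimes p})$ comes from $H^p(F^*(\Omega^p)^\vee)$.

The subbundle $(\Omega^p)^\vee\subset T^{\otimes p}$ is spanned by the tensors
$$\sum_\sigma \operatorname{sgn}(\sigma)\,v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(p)}.$$
The wedge product sends such a tensor to $p!\,v_1\wedge\cdots\wedge v_p=0$. ///

## 4. Hypersurfaces

### 4.1 The polynomial $\delta(f)$

**Definition 4.1.1** Let $S=k[x_0,\dots,x_N]$ be graded with positive weights $w_i$. Let $f\in S_d$, and let $J$ be the ideal generated by the $\partial_if$. Choose a homogeneous lift $\tilde f$ over $W(k)$, and let $\sigma$ be the Frobenius of $W(k)$. Put
$$\delta(f)=\frac{\tilde f^{\sigma}(x_0^p,\dots,x_N^p)-\tilde f(x_0,\dots,x_N)^p}{p}\bmod p\ \in S_{pd}.$$
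For $j\geq 1$, we say that $f$ *satisfies* $(\ast)_j$ if
$$\delta(f)-q^p\in(f)+J^j\quad\text{for some }q\in S_d .$$
Changing the lift adds a $p$-th power to $\delta(f)$, so this condition depends only on $f$.

**Hypothesis 4.1.2** We consider a smooth hypersurface $X=\{f=0\}$ in an open set $P\subset\operatorname{Proj}S$, in one of two situations.

(I) $P=\mathbf P^N$, with $N\ge5$.

(II) $S=k[x_0,x_1,x_2,u,v]$, with weights $1,1,1,1,d-1$ and $d\geq 2$. The open set $P$ is the union of the three charts $x_i\ne0$. The equation is
$$f=g(x_0,x_1,x_2)-uv,$$
where $g$ defines a smooth plane curve of degree $d$. We take $\tilde f=\tilde g-uv$.

In case (II), let $\mathbf G_m$ act by $(u,v)\mapsto(\lambda u,\lambda^{-1}v)$. In case (I), let it act trivially. A subscript $0$ on a cohomology group denotes the invariant part.

**4.1.3** Put $L=\mathcal O_X(d)$, $\Theta=T_P|_X$ and $\mathcal E=\bigoplus\mathcal O_X(w_i)\partial_i$. We have the equivariant Euler and normal sequences
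$$0\to\mathcal O_X\to\mathcal E\to\Theta\to0,\qquad 0\to T\to\Theta\xrightarrow{\ \mathrm df\ }L\to0 .$$

**Lemma 4.1.4**

*(a) For all $m$, we have $H^0(\mathcal O_X(m))=(S/f)_m$ and $H^1(\mathcal O_X(m))=0$.*

*(b) The groups $H^1(\Theta)_0$, $H^2(F^*\Theta)_0$ and $H^1(\Gamma^p\Theta)_0$ vanish.*

*(c) Every global section of $F^*\Theta$ lifts to $F^*\mathcal E$. Every global section of $(\operatorname{Sym}^j\Theta)(m)$ lifts to $(\operatorname{Sym}^j\mathcal E)(m)$.*

*Proof:* We first check (a) together with the following two facts:

- $H^3(\mathcal O_X)=0$.
- The summand of $\operatorname{Sym}\mathcal E$ corresponding to any monomial in the $\partial_i$ has no invariant $H^2$.

In case (I) these are standard, since $\dim X\ge4$.

In case (II), $X$ is affine over $\mathbf P^2$. The ring $S/f$ is free over $k[x_0,x_1,x_2]$, with basis $1$ and the positive powers of $u$ and of $v$. So the direct image of $\mathcal O_X(m)$ is a sum of line bundles on $\mathbf P^2$. This gives the assertions about $H^0$, $H^1$ and $H^3$. Take a monomial of degree $l$ in the $\partial_{x_i}$, degree $a$ in $\partial_u$ and degree $b$ in $\partial_v$. The invariant part of the direct image of its summand is $\mathcal O_{\mathbf P^2}(l+d\min(a,b))$, which has no $H^2$.

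Now use the Euler sequence, its Frobenius pullback, and the sequences
$$0\to\operatorname{Sym}^{j-1}\mathcal E\to\operatorname{Sym}^j\mathcal E\to\operatorname{Sym}^j\Theta\to0 .$$
Note that $F^*\mathcal E$ is the sum of the summands corresponding to the $\partial_i^p$. We obtain (c), and
$$H^1(\Theta)_0=H^1(F^*\Theta)_0=H^2(F^*\Theta)_0=H^1(\operatorname{Sym}^p\Theta)_0=0 .$$
The sequence (3) for $\Theta$ then gives $H^1(\Gamma^p\Theta)_0=0$. ///

### 4.2 The class of a section

Let $\partial:H^0(L^p)\to H^1(F^*T)$ be the connecting map of
$$0\to F^*T\to F^*\Theta\to L^p\to0.$$
We fix its sign so that $\partial\eta$ is represented by $\eta_\alpha-\eta_\beta$, where the $\eta_\alpha$ are local lifts of $\eta$.

**Lemma 4.2.1** *For every section $s$, the invariant component of $h(s)$ has the form $\partial(\delta(f)-q^p)$ with $q\in S_d$. Conversely, every class $\partial(\delta(f)-q^p)$ equals $h(s)$ for some section $s$.*

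*Proof:* The variety $P$ is covered by charts $x_\alpha\ne0$ with $w_\alpha=1$. Such a chart has coordinates $y_i=x_i/x_\alpha^{w_i}$, $i\neq\alpha$. Consider the closed form
$$\zeta=\sum_{i\ne\alpha}y_i^{p-1}\mathrm dy_i\otimes F^*\frac{\partial}{\partial y_i}=\sum_i\mathrm d\log(x_i/x_\alpha^{w_i})\otimes F^*(x_i\partial_i).$$
The expressions on two charts differ by a multiple of $F^*(\sum w_ix_i\partial_i)$, which is zero in $F^*T_P$. So $\zeta$ is globally defined.

Restrict $\zeta$ to $X$. Then $C\zeta$ is the inclusion $T\to\Theta$. In a chart, differentiating the definition of $\delta(f)$ gives
$$\mathrm d\,\delta(f)=\sum_i(\partial f/\partial y_i)^p\,y_i^{p-1}\mathrm dy_i-f^{p-1}\mathrm df .$$
Hence, on $X$, the image of $\zeta$ in $\Omega^1\otimes L^p$ is $\mathrm d\,\delta(f)$.

Choose local lifts $\delta_\alpha\in F^*\Theta$ of $\delta(f)$. Then
$$\zeta_\alpha=\zeta-\mathrm d\delta_\alpha,\qquad h_{\alpha\beta}=\delta_\alpha-\delta_\beta$$
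take values in $F^*T$ and satisfy the conditions of 3.1.1. They give a section whose class is the invariant class $\partial\delta(f)$.

By (2), the classes of all sections are the $\partial\delta(f)+F^*\xi$ with $\xi\in H^1(T)$. If $\xi$ is the coboundary of $-q\in H^0(L)$, then $F^*\xi=-\partial(q^p)$. This proves the converse statement.

The map $F^*$ multiplies weights by $p$, so the invariant component of $F^*\xi$ is $F^*\xi_0$. Since $H^1(\Theta)_0=0$, the class $\xi_0$ is such a coboundary. This proves the first statement. ///

### 4.3 Criteria in terms of the Jacobian ideal

**Theorem 4.3.1** *Under Hypothesis 4.1.2, if $\mathcal A$ splits on $Z_p$ then $f$ satisfies $(\ast)_{p-1}$. In case (I) the converse holds.*

*Proof:* There is a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&\Gamma^pT&\to&\Gamma^p\Theta&\to&\Gamma^{p-1}\Theta\otimes L&\to&0\\
&&\downarrow\rho&&\downarrow\rho&&\downarrow\mu\\
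0&\to&F^*T&\to&F^*\Theta&\to&L^p&\to&0.
\end{array}$$
The upper surjection is $\gamma_p(y)\mapsto\gamma_{p-1}(y)\otimes y(f)$, and $\mu(\gamma_{p-1}(y)\otimes\ell)=y(f)^{p-1}\ell$.

To check exactness and commutativity, write locally $\Theta=T\oplus\mathcal Oe$. For $a\in\Gamma^{p-j}T$, the upper map sends $a\gamma_j(e)$ to $a\gamma_{j-1}(e)\otimes e(f)$ if $j\geq1$, and to zero if $j=0$.

We have $\Gamma^{p-1}\Theta\cong\operatorname{Sym}^{p-1}\Theta$. By Lemma 4.1.4(c), the image of $\mu$ on global sections is the degree $p$ $d$-fold twist part of $J^{p-1}$ modulo $f$, that is, the image of $(J^{p-1})_{pd}$ in $(S/f)_{pd}$. Likewise, the image of $H^0(F^*\Theta)$ lies in the ideal generated by the $(\partial_if)^p$, which is contained in $J^{p-1}$.

Suppose that $\mathcal A$ splits on $Z_p$. Apply Theorem 3.3.2, take invariant components, and use Lemma 4.2.1. We get
$$\rho(z)=\partial(\delta(f)-q^p),\qquad z\in H^1(\Gamma^pT)_0 .$$
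Since $H^1(\Gamma^p\Theta)_0=0$, the class $z$ is the coboundary of some $a\in H^0(\Gamma^{p-1}\Theta\otimes L)$. Then $\delta(f)-q^p-\mu(a)$ is killed by $\partial$, so it comes from $H^0(F^*\Theta)$. This is $(\ast)_{p-1}$.

Conversely, assume $(\ast)_{p-1}$ in case (I). Then $\delta(f)-q^p=\mu(a)$ on $X$ for some $q$ and $a$. By Lemma 4.2.1, the coboundary of $a$ lifts the class of a section. Moreover $H^2(F^*T)=0$, because $H^1(L^p)=H^2(F^*\Theta)=0$. Theorem 3.3.2 gives the splitting. ///

**Theorem 4.3.2** *In case (I), suppose that $d\le N$ and that $X$ is Frobenius split. If $X$ has a multiplicative decomposition, then $f$ satisfies $(\ast)_1$.*

*Proof:* Take $s$ as in Proposition 3.4.2, and write $h(s)=\partial\eta$ with $\eta=\delta(f)-q^p$. Let $\kappa\in H^1(T\otimes L^{-1})$ be the class of the normal sequence. Then $h(s)=\pm\eta\,F^*\kappa$, so
$$0=h(s)^p=\pm\,\eta^p(F^*\kappa)^p=\pm F^*(\eta\kappa^p).$$
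A Frobenius splitting makes $F^*:H^p(\Lambda^pT)\to H^p(F^*\Lambda^pT)$ injective. Thus $\eta\kappa^p=0$.

Up to sign, multiplication by $\kappa$,
$$H^i(\Lambda^iT\otimes L^{p-i})\to H^{i+1}(\Lambda^{i+1}T\otimes L^{p-i-1}),$$
is the connecting map of a twist of
$$0\to\Lambda^{i+1}T\to\Lambda^{i+1}\Theta\to\Lambda^iT\otimes L\to0 .$$
We claim that it is injective for $1\le i\le p-1$. Indeed, $\Lambda^aT_{\mathbf P^N}=\Omega^{N-a}_{\mathbf P^N}(N+1)$, and positive twists of $\Omega^b_{\mathbf P^N}$ have no higher cohomology. Since $d\le N$, the restriction sequence gives $H^i(\Lambda^{i+1}\Theta(m))=0$ for $i\ge1$ and $m\ge0$. This proves the claim.

It follows that $\eta\kappa=0$. So $\eta$ comes from $H^0(\Theta\otimes L^{p-1})$, and Lemma 4.1.4(c) gives $\eta\in(f)+J$. ///

## 5. Two calculations with Jacobian ideals

The term $q^p$ in $(\ast)_j$ accounts for the choice of a lifting of $X$. To rule out every lifting, we must separate $\delta(f)$ from the ideal and from all $p$-th powers at once.

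In both calculations, a finite diagonal group $G$ of order prime to $p$ fixes the equation. We write $\phi^\natural$ for the average of a polynomial $\phi$ over $G$. Note that $(q^p)^\natural=(q^\natural)^p$.

### 5.1 Dwork pencils sharing a variable

**5.1.1** Choose $d$ with $3\le d\le p+1$ and $d\ne p$. Put
$$r=p+\Bigl\lfloor\frac p{d-1}\Bigr\rfloor,\qquad N=r(d-1).$$
Then
$$p<r<2p,\qquad pd-(d-1)<r(d-1).\tag{5}$$
Take variables $x$ and $y_{ja}$ of weight one, for $1\le j\le r$ and $1\le a\le d-1$. Call the variables with a given index $j$ the $j$-th *block*, and let $\pi_j$ be their product. For $t\in k$ put
$$f=x^d+\sum_{j=1}^r\Bigl(\sum_{a=1}^{d-1}y_{ja}^d-d\,t\,x\,\pi_j\Bigr),\qquad c=t^d,\qquad z_j=t\pi_j .$$
The ideal $J$ contains $f$, and is generated by
$$x^{d-1}-\sum_jz_j,\qquad y_{ja}^{d-1}-t\,x\prod_{b\ne a}y_{jb}.\tag{6}$$

**Lemma 5.1.2** *If $c\notin\mathbf F_p$, the hypersurface $f=0$ in $\mathbf P^N$ is smooth. For all but finitely many $t$, it is Frobenius split.*

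*Proof:* Consider a common zero of (6). If $x=0$, all the $y_{ja}$ vanish. If $x=1$, multiplying the equations of the $j$-th block gives $z_j^{d-1}=cz_j^{d-2}$. Thus each $z_j$ is $0$ or $c$, and $\sum z_j=1$ forces $c\in\mathbf F_p$.

By Fedder's criterion [5], the hypersurface is Frobenius split if $f^{p-1}$ contains a monomial with all exponents $<p$. The coefficient of $(x\pi_1)^{p-1}$ is a polynomial in $t$ with leading term $(-dt)^{p-1}$. It is therefore nonzero for all but finitely many $t$. ///

**Proposition 5.1.3** *If $c\notin\mathbf F_p$, then $f$ does not satisfy $(\ast)_1$.*

*Proof:* Let $G$ be the group which multiplies the $y_{ja}$ by $d$-th roots of unity, with product $1$ in each block. In an invariant monomial, the exponents within a block are congruent modulo $d$. Hence each block which occurs contributes at least $d-1$ to the degree.

For $I\subset\{1,\dots,r\}$, let $P_I$ be the point where $x=1$, $y_{ja}=t$ for $j\in I$, and $y_{ja}=0$ for $j\notin I$. Define a linear form on $S_{pd}$ by
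$$\lambda(\phi)=\sum_I(-1)^{|I|}\frac{\phi^\natural(P_I)}{1-c|I|}.$$
We will use the partial fraction identity
$$\sum_{i=0}^m(-1)^i\binom mi\frac1{z-ci}=\frac{(-c)^m\,m!}{\prod_{i=0}^m(z-ci)} .\tag{7}$$

**Step 1: $\lambda$ kills $J_{pd}$.** The derivatives $\partial f/\partial y_{ja}$ vanish on the $G$-orbit of every $P_I$, so $\lambda$ kills their multiples.

The remaining generator $x^{d-1}-\sum z_j$ is invariant, and its value at $P_I$ is $1-c|I|$. On its product with a polynomial $\chi$ of degree $pd-(d-1)$, the value of $\lambda$ is
$$\sum_I(-1)^{|I|}\chi^\natural(P_I).$$
By (5), each monomial of $\chi^\natural$ omits some block $j$. Its value at $P_I$ does not depend on whether $j\in I$, so its alternating sum vanishes.

**Step 2: $\lambda$ kills $q^p$ for $q\in S_d$.** The invariant monomials of degree $d$ are $x^d$, $y_{ja}^d$ and $x\pi_j$. Therefore $\lambda(q^p)$ is a linear combination of the sums
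$$\sum_I\frac{(-1)^{|I|}}{1-c|I|},\qquad \sum_{I\ni j}\frac{(-1)^{|I|}}{1-c|I|}.$$
Apply (7) with $(m,z)=(r,1)$ and with $(m,z)=(r-1,1-c)$. The sums are multiples of $r!$ and $(r-1)!$ respectively. Both vanish, since $r>p$.

**Step 3: $\lambda(\delta(f))\ne0$.** Lift $f$ using the Teichmüller lift of $t$. Put $U=x^d$, $Y_{ja}=y_{ja}^d$ and $V_j=xz_j$. Then $\delta(f)$ is the reduction of the integer polynomial
$$\frac1p\Bigl(U^p+\sum Y_{ja}^p-d\sum V_j^p-\bigl(U+\sum Y_{ja}-d\sum V_j\bigr)^p\Bigr).$$
Modulo $J$ we have $Y_{ja}=V_j$ and $U=\sum V_j$. Substituting in this integer polynomial gives
$$\delta(f)\equiv\frac{(\sum V_j)^p-\sum V_j^p}{p}\pmod J .$$
By Step 1,
$$\lambda(\delta(f))=\sum_{i=0}^r(-1)^i\binom ri\frac{c^p}{1-ci}\cdot\frac{i^p-i}p .$$
To evaluate this, regard $c$ as an indeterminate and work in the torsion-free ring $\mathbf Z[c][\prod_{i\le r}(1-ci)^{-1}]$. Division with remainder gives
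$$c^p(i^p-i)=(1-c^{p-1})+(1-ci)\,Q(i),$$
where $Q$ is a polynomial of degree $p-1<r$ over $\mathbf Z[c]$. The alternating binomial sum kills $Q$. So (7) yields
$$\lambda(\delta(f))=\frac{r!}{p}\cdot\frac{(1-c^{p-1})(-c)^r}{\prod_{i=0}^r(1-ci)} .$$
This identity specializes to $k$. Since $p<r<2p$, the integer $r!/p$ is prime to $p$. Since $c\notin\mathbf F_p$, the other factor is nonzero. ///

### 5.2 Coverings of the Hesse pencil

**5.2.1** Assume $p\ge11$. Put $A=p+1$ and
$$g=x_0^{3A}+x_1^{3A}+x_2^{3A}-3t\,(x_0x_1x_2)^A ,$$
where $t\ne0$ and $t^3\ne1$. Introduce
$$m=t(x_0x_1x_2)^A,\qquad a_i=x_i^{3A}-m,\qquad c=t^{-3}.$$
Then
$$g=a_0+a_1+a_2,\qquad x_i\partial_ig=3A\,a_i,\qquad \prod_i(m+a_i)=c\,m^3 .$$
If all the $a_i$ vanish at a point, the last relation gives $m=0$, and then all the $x_i$ vanish. So $g$ defines a smooth plane curve.

**Proposition 5.2.2** *For all but finitely many $t$, the polynomial $g\in k[x_0,x_1,x_2]$ does not satisfy $(\ast)_{p-1}$.*

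*Proof:* **Step 1: passage to invariants.** Let $G$ be the group of diagonal matrices fixing the four monomials of $g$. It contains $\mu_A^3$, and its order is prime to $p$. Its ring of invariants is generated by the $a_i$ and $m$, subject to the cubic relation above. The quotient of this ring by $g$ is
$$B=R[m]\Big/\Bigl(\prod(m+a_i)-cm^3\Bigr),\qquad R=k[a_0,a_1,a_2]/(a_0+a_1+a_2).$$
Give $a_i$ and $m$ degree one, and let $\mathfrak a=(a_0,a_1,a_2)\subset R$.

The ideal $J^{p-1}$ is spanned by the products $x^e\prod(\partial_ig)^{l_i}$ with $\sum l_i=p-1$. Each product is an eigenvector for $G$, with the character of the Laurent monomial $x^{e-l}$. If it is invariant, then $e_i\equiv l_i\pmod A$. As $l_i<A$, this forces $e_i\ge l_i$. The product is then a scalar times an invariant monomial times $\prod a_i^{l_i}$.

Use the Teichmüller lift of $t$. The image of $\delta(g)$ in $B$ is the reduction of
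$$D=\frac1p\Bigl(\sum_i(m+a_i)^p-3m^p\Bigr)\in\mathbf Z[m,a_0,a_1,a_2]/(a_0+a_1+a_2).$$
Averaging over $G$, we see that $(\ast)_{p-1}$ would imply
$$D\in\mathfrak a^{p-1}B+k\,m^p .\tag{8}$$

The $R$-module $B$ is free with basis $1,m,m^2$. Let $\tau_c:B\to R$ be the coefficient of $m^2$. It sends elements of degree $p$ to elements of degree $p-2$. So it kills the degree $p$ part of $\mathfrak a^{p-1}B$.

To contradict (8), it suffices to show that $\tau_c(D)$ and $\tau_c(m^p)$ are linearly independent. Their coefficients lie in $k[c,(1-c)^{-1}]$. It is therefore enough to prove independence at $c=0$.

**Step 2: calculation at $c=0$.** Put $b_i=a_{i+1}-a_{i+2}$, with indices modulo $3$. For a polynomial $\phi(m)$, Lagrange interpolation gives
$$\Phi(\phi):=-b_0b_1b_2\,\tau_0(\phi)=\sum_ib_i\,\phi(-a_i).$$
Using $b_{i+2}-b_{i+1}=3a_i$, we obtain over $\mathbf Z$
$$p\,\Phi(D)=\sum_ib_i\bigl(b_{i+1}^p-b_{i+2}^p+3a_i^p\bigr)=3\sum_i\bigl(a_ib_i^p+b_ia_i^p\bigr).\tag{9}$$
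Substitute
$$(a_0,a_1,a_2)=(2\xi,\ \eta-\xi,\ -\xi-\eta),\qquad (b_0,b_1,b_2)=(2\eta,\ -3\xi-\eta,\ 3\xi-\eta).$$
In characteristic $p$ we find
$$\Phi(m^p)=-6(\xi^p\eta-\xi\eta^p).$$
This is nonzero and does not involve the monomial $\xi^{p-2}\eta^3$.

We now find the coefficient of that monomial in $\Phi(D)$. In the last sum of (9), the term $i=0$ does not contribute. The term $i=1$ is
$$(\xi-\eta)(3\xi+\eta)^p+(3\xi+\eta)(\xi-\eta)^p .$$
The term $i=2$ is the negative of this expression with $\eta$ replaced by $-\eta$. The coefficient is therefore
$$\frac6p\left[\binom p3(3^{p-3}-3)-\binom p2(3^{p-2}-1)\right]\equiv6\left[\frac13\Bigl(\frac19-3\Bigr)+\frac12\Bigl(\frac13-1\Bigr)\right]=-\frac{70}9\pmod p .$$
For $p\ge11$ it is nonzero, which proves the independence. ///

## 6. The main results

### 6.1 Fano hypersurfaces

**Theorem 6.1.1** *Let $p$ be any prime, and let $X\subset\mathbf P^N$ be the hypersurface of 5.1.1. One may take $d=3$ if $p\ne3$, and $d=4$ if $p=3$. For all but finitely many $t\in k$, the variety $X$ is smooth, Fano and Frobenius split, and the following hold.*

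*(a) The complex $\mathrm{dR}_X$ is isomorphic to $\bigoplus\Omega^i_X[-i]$ in $D(X)$, but it has no multiplicative decomposition.*

*(b) The Azumaya algebra $F_*\mathcal D_X$ does not split on the $p$-th infinitesimal neighborhood $Z_p$ of the zero section.*

*(c) The categories $\mathrm{MIC}_p(X)$ and $\mathrm{HIG}_p(X)$ are not equivalent. Neither are $\mathrm{MIC}_\infty(X)$ and $\mathrm{HIG}_\infty(X)$.*

*Proof:* By Lemma 5.1.2, after excluding finitely many $t$ we may assume that $t^d\notin\mathbf F_p$ and that $X$ is smooth and Frobenius split. We have $N\ge2(p+1)$. Hence $N\ge5$ and $d\le N$, so $X$ is Fano and falls under case (I).

The additive decomposition is Petrov's theorem ([10](ii), Theorem 1.1). By Proposition 5.1.3, the polynomial $f$ does not satisfy $(\ast)_1$. Theorem 4.3.2 completes the proof of (a).

Since $J^{p-1}\subset J$, the condition $(\ast)_{p-1}$ fails as well. Theorem 4.3.1 gives (b), and Lemma 2.3.2 gives (c). ///

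### 6.2 Rational threefolds

**Theorem 6.2.1** *Let $p\ge11$. Let $Y$ be the blow-up of $\mathbf P^3$, with coordinates $x_0,x_1,x_2,u$, along the plane curve*
$$u=0,\qquad x_0^{3p+3}+x_1^{3p+3}+x_2^{3p+3}=3t\,(x_0x_1x_2)^{p+1}.$$
*For all but finitely many $t\in k$, the variety $Y$ is a smooth projective Frobenius split threefold satisfying (b) and (c) of Theorem 6.1.1.*

*Proof:* The curve is smooth by 5.2.1, so $Y$ is smooth.

On a smooth variety, maps $F_*\mathcal O\to\mathcal O$ correspond to sections of $\omega^{1-p}$. The standard splitting of $\mathbf P^3$ corresponds to $(ux_0x_1x_2)^{p-1}$; see [3], §1.3. The centre has codimension two and $u$ vanishes on it. Therefore the anticanonical section $ux_0x_1x_2$ extends to an anticanonical section on $Y$. Its $(p-1)$-st power gives a map $F_*\mathcal O_Y\to\mathcal O_Y$ which sends $1$ to $1$ on a dense open set, hence everywhere. Thus $Y$ is Frobenius split.

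Over the locus where some $x_i\ne0$, the chart of $Y$ on which $u$ generates the ideal $(u,g)$ is the hypersurface $g=uv$ of case (II). If the Azumaya algebra of $Y$ split on $Z_p$, so would that of this open set. By Theorem 4.3.1, the polynomial $g-uv$ would satisfy $(\ast)_{p-1}$. Setting $u=v=0$, we would obtain $(\ast)_{p-1}$ for $g$, contrary to Proposition 5.2.2.

This proves (b), and (c) follows from Lemma 2.3.2. ///

**Remark 6.2.2** Since $2\dim Y<p$, the Deligne–Illusie decomposition of $\mathrm{dR}_Y$ is multiplicative. So a Frobenius splitting and a multiplicative decomposition together still do not suffice to extend the Ogus–Vologodsky correspondence.

**Problem 6.2.3** For $p\le7$, our counterexamples to (B) are the hypersurfaces of Theorem 6.1.1, which have dimension at least five. Are there Frobenius split threefolds with the same property in these characteristics?

## References

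[1] B. Antieau. A reconstruction theorem for abelian categories of twisted sheaves. *J. reine angew. Math.* **712** (2016), 175–188.

[2] R. Bezrukavnikov, I. Mirković, D. Rumynin. Localization of modules for a semisimple Lie algebra in prime characteristic. *Ann. of Math.* **167** (2008), 945–991.

[3] M. Brion, S. Kumar. *Frobenius Splitting Methods in Geometry and Representation Theory.* Progress in Math. **231**, Birkhäuser (2005).

[4] P. Deligne, L. Illusie. Relèvements modulo $p^2$ et décomposition du complexe de de Rham. *Invent. Math.* **89** (1987), 247–270.

[5] R. Fedder. $F$-purity and rational singularity. *Trans. Amer. Math. Soc.* **278** (1983), 461–480.

[6] R. Ishizuka, S. Yoshikawa. Hodge–Tate splitting and Akizuki–Nakano vanishing in positive characteristic. Preprint arXiv:2609.00567.

[7] N. Katz.
(i) Nilpotent connections and the monodromy theorem: applications of a result of Turrittin. *Publ. Math. I.H.E.S.* **39** (1970), 175–232.
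(ii) Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration). *Invent. Math.* **18** (1972), 1–118.

[8] G. Lan, M. Sheng, K. Zuo. Nonabelian Hodge theory in positive characteristic via exponential twisting. *Math. Res. Lett.* **22** (2015), 859–879.

[9] A. Ogus, V. Vologodsky. Nonabelian Hodge theory in characteristic $p$. *Publ. Math. I.H.E.S.* **106** (2007), 1–138.

[10] A. Petrov.
(i) Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator. Preprint arXiv:2302.11389.
(ii) Decomposition of de Rham complex for quasi-$F$-split varieties. Preprint arXiv:2502.13356.
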